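\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\def\uu{\mathcal U}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Univoque sets and a change of base]{The dimension of univoque sets\\ by a change of base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(q)$ be the Hausdorff dimension of the set of numbers with exactly one expansion in base $q>1$ over the digits $0,1,\ldots,M$.
A theorem of Komornik, Kong and Li, whose proof was completed by Allaart and Kong, expresses $D$ through a topological entropy and states that $D$ is a continuous Devil's staircase of bounded variation.
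We give a short elementary proof for all $M$ and all $q$.
The idea is to evaluate the unique expansions in a second, smaller base, where their values fill an interval.
This yields the dimension formula and the continuity at the same time.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Throughout the paper $M$ is a fixed positive integer.
A sequence $(c_i)$ of digits from $\set{0,1,\ldots,M}$ is an \emph{expansion}, in the real \emph{base} $q>1$, of the number $\sum_{i\ge1}c_iq^{-i}$.
The numbers with exactly one expansion form the \emph{univoque set} $\uu_q$, and their expansions form the set $\uu_q'$.
We are concerned with the dimension and the entropy
\begin{equation*}
D(q):=\dim_H\uu_q,\qquad h(\uu_q'):=\lim_{n\to\infty}\frac{\log\abs{B_n(\uu_q')}}{n}.
\end{equation*}
Here $B_n(X)$ is the set of prefixes of length $n$ of the sequences in $X$, and logarithms are natural.

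Non-integer bases go back to R\'enyi \cite{Renyi}, and the study of unique expansions to Erd\H os and his collaborators; see \cite{EJK}.
We need one result of this theory, due to Komornik and Loreti \cite{KL1,KL2}.
Let $(\tau_i)_{i\ge0}=01101001\cdots$ be the Thue--Morse sequence.

\begin{theorem}\label{t11}
Among the bases in which $1$ has a unique expansion there is a least one, $q'\in(1,M+1)$.
The digits of this expansion are $c_i=k+\tau_i$ if $M=2k+1$, and $c_i=k+\tau_i-\tau_{i-1}$ if $M=2k$.
\end{theorem}

About $(c_i)$ we use only that it is not eventually periodic.
For $(\tau_i)$ this is classical \cite{AS}.
If the differences $\tau_i-\tau_{i-1}$ had an eventual period $\ell$, then $\tau_{i+\ell}-\tau_i$ would be eventually constant, hence eventually zero because $(\tau_i)$ is bounded.

Our purpose is to give a simple proof of the following two theorems.
Together they contain the main result of Komornik, Kong and Li \cite[Theorems 1.3, 1.4 and 1.7]{KKL}.

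\begin{theorem}\label{t12}
For every $q>1$ the limit $h(\uu_q')$ exists and equals the infimum of the same sequence, and
\begin{equation*}
D(q)=\frac{h(\uu_q')}{\log q}.
\end{equation*}
Moreover, $D$ is continuous on $(1,\infty)$.
\end{theorem}

\begin{theorem}\label{t13}\mbox{}
\begin{enumerate}[\upshape (i)]
\item $D=0$ on $(1,q']$ and $D>0$ on $(q',\infty)$.
\item The total variation of $D$ on $(1,\infty)$ is finite.
\item $D'(q)<0$ for almost every $q>q'$.
\end{enumerate}
\end{theorem}

Theorem \ref{t13} (i) is due to Glendinning and Sidorov \cite{GS} and to Kong, Li and Dekking \cite{KLD}; it is quoted in \cite{KKL}, and we reprove it.
Kong and Li \cite{KongLi} had obtained the dimension formula for almost all $q$.
The further results of \cite{KKL}, on blocks of zeros and on univoque bases, are neither used nor reproved here.

The argument of \cite{KKL} approximates $\uu_q'$ by subshifts of finite type.
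Allaart and Kong \cite[Remark 2.7]{AK} found a gap in it: certain Perron--Frobenius constants depend on the order of the approximation.
Their own proof compares the approximating subshifts by a recoding of words, and uses the theory of entropy plateaus from \cite{ABK}.
The work closest to ours is that of Lu, Steiner and Zou \cite{LSZ}, who treat two digits but allow a different base for each.
They identify the dimension with the largest root of a kneading equation, by generating functions and a dimension theorem of Barreira, and then prove that this root varies continuously.
For related continuity theorems on maps with holes and on lexicographic subshifts see \cite{Urbanski,Raith,LM,BR}.

We use no approximation by subshifts of finite type, and we never calculate an entropy.
After centring the digits at zero, consider the set $Y_\lambda$ of sequences all of whose tails have their value in $[-1/2,1/2]$ in an auxiliary base $\lambda$.
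In that base $Y_\lambda$ represents the whole interval $[-1/2,1/2]$.
By comparing two lexicographically largest elements we show that, for all but countably many $\lambda$ with $0<\log\lambda<h(\uu_q')$, the set $Y_\lambda$ consists of unique expansions in every base $p$ near $q$.
Changing the base from $p$ to $\lambda$ is then a H\"older map from a part of $\uu_p$ onto an interval, so that $D(p)\ge\log\lambda/\log p$.
This is the difficult half of both assertions of Theorem \ref{t12}.

\begin{remark}
Comparison with maps of constant slope is a classical idea in the study of entropy; see Parry \cite{Parry}, Milnor and Thurston \cite{MT}, Douady \cite{Douady} and, for discontinuous maps, \cite{BSV}.
For even $M$ the elements of $Y_\lambda$ are, up to a convention at the endpoints, the symmetric $\beta$-expansions of Akiyama and Scheicher \cite{AkS}.
The alternative between separation and filling an interval, which underlies Lemmas \ref{l21}--\ref{l23}, appears for two digits in \cite[Section 2]{LSZ}.
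\end{remark}

Section \ref{s2} collects elementary facts and the upper estimates.
Theorem \ref{t12} is proved in Section \ref{s3}, and Theorem \ref{t13} in Section \ref{s4}.
Only the last section uses Theorem \ref{t11}.

\section{Symmetric subshifts and their entropies}\label{s2}

Put
\begin{equation*}
m(q):=\frac{M}{2(q-1)}\quad\text{and}\quad r(q):=1-m(q).
\end{equation*}
Then $r(q)<1/2<m(q)$ if $q<M+1$, and $m(q)\le1/2\le r(q)$ otherwise.

\emph{From now on we subtract $M/2$ from every digit.}
Thus we work in the compact space $\Omega:=A^\infty$, where $A:=\set{-M/2,1-M/2,\ldots,M/2}$, with the shift $\sigma$, the lexicographic order, and the continuous maps
\begin{equation*}
\pi_q:\Omega\to[-m(q),m(q)],\qquad \pi_q(x):=\sum_{i=1}^\infty\frac{x_i}{q^i}.
\end{equation*}
This translates all values by $-m(q)$; in particular the number $1$ becomes $r(q)$.
Uniqueness, dimension and entropy are unaffected, and we keep the notation $\uu_q$, $\uu_q'$.
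Note that $\pi_p\to\pi_q$ uniformly as $p\to q$.

If $x$ and $y$ have the same first $n$ digits, then
\begin{equation}\label{21}
\abs{\pi_q(y)-\pi_q(x)}\le2m(q)q^{-n}.
\end{equation}
If $x<y$ and they first differ at position $n$, then $y_n-x_n\ge1$, so that
\begin{equation}\label{22}
\pi_q(y)-\pi_q(x)\ge q^{-n}\bigl(1-\abs{\pi_q(\sigma^nx)}-\abs{\pi_q(\sigma^ny)}\bigr).
\end{equation}

If $X\subseteq\Omega$ is non-empty and $\sigma X\subseteq X$, then $\abs{B_{k+n}(X)}\le\abs{B_k(X)}\abs{B_n(X)}$, and Fekete's lemma gives
\begin{equation}\label{23}
h(X):=\lim_{n\to\infty}\frac{\log\abs{B_n(X)}}{n}=\inf_{n\ge1}\frac{\log\abs{B_n(X)}}{n}.
\end{equation}
This applies to $\uu_q'$, since the tails of a unique expansion are unique expansions.
We set $h(\varnothing):=0$.

A \emph{symmetric subshift} is a non-empty closed set $X\subseteq\Omega$ with $\sigma X\subseteq X$ and $-X=X$.
It has a lexicographically largest element $\max X$, and the quantity
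\begin{equation*}
\norm{X}_q:=\max_{x\in X}\pi_q(x)=\max_{x\in X}\abs{\pi_q(x)}
\end{equation*}
is continuous in $q$.

\begin{lemma}\label{l21}
Let $X$ be a symmetric subshift.
\begin{enumerate}[\upshape (i)]
\item If $\norm{X}_q\le1/2$, then $\norm{X}_q=\pi_q(\max X)$.
\item If $\norm{X}_q<1/2$, then $\pi_q$ is injective on $X$, and $h(X)<\log q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{22}, $\pi_q$ is non-decreasing on $X$.

(ii) By \eqref{22}, two elements of $X$ with different prefixes of length $n$ have values at least $(1-2\norm{X}_q)q^{-n}$ apart.
These values lie in $[-1/2,1/2]$, so $\abs{B_n(X)}=O(q^n)$ and $h(X)\le\log q$.
The inequality is strict because the hypothesis still holds in a slightly smaller base.
\end{proof}

The next lemma lets us pass from one base to another, because the lexicographic order does not depend on the base.

\begin{lemma}\label{l22}
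Let $X$ and $Y$ be symmetric subshifts such that
\begin{equation*}
\max X\le\max Y\quad\text{and}\quad\norm{Y}_q\le1/2.
\end{equation*}
Then $\norm{X}_q\le\norm{Y}_q$.
If both hypotheses are strict, so is the conclusion.
\end{lemma}

\begin{proof}
Let $y=\max Y$, and choose $x\in X$ with $\pi_q(x)=\norm{X}_q$.
If $x=y$, then $\max X=\max Y$ and the claim is clear.
Otherwise $x<y$, and by \eqref{22} the number $\delta:=\norm{Y}_q-\norm{X}_q$ satisfies, for some $n\ge1$,
\begin{equation*}
q^n\delta\ge q^n\bigl(\pi_q(y)-\pi_q(x)\bigr)\ge1-\norm{X}_q-\norm{Y}_q=\delta+1-2\norm{Y}_q.
\end{equation*}
Hence $(q^n-1)\delta\ge1-2\norm{Y}_q$, which gives both assertions.
\end{proof}

Each of the sets
\begin{equation*}
S(q,\rho):=\set{x\in\Omega\ :\ \abs{\pi_q(\sigma^nx)}\le\rho\text{ for all }n\ge0}
\end{equation*}
is either empty or a symmetric subshift.
We define
\begin{equation*}
X_q:=S(q,r(q)),\qquad H(q):=h(X_q),\qquad Y_\lambda:=S(\lambda,1/2).
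\end{equation*}
Observe that $X_q=\Omega$ for $q\ge M+1$.

\begin{lemma}\label{l23}
If $1/2\le\rho\le m(q)$, then $\pi_q(S(q,\rho))=[-\rho,\rho]$.
\end{lemma}

\begin{proof}
Since $\rho\ge1/2$ and $q\rho\le\rho+M/2$, the intervals $[d-\rho,d+\rho]$, $d\in A$, cover $[-q\rho,q\rho]$.
Given $t_0\in[-\rho,\rho]$, we may therefore choose digits $x_1,x_2,\ldots$ successively so that $t_n:=qt_{n-1}-x_n\in[-\rho,\rho]$.
As $(t_n)$ is bounded, $t_n=\pi_q(\sigma^nx)$ for all $n\ge0$.
\end{proof}

The following is a numerical form of the usual description of unique expansions; compare \cite[Lemmas 2.3 and 2.5]{KKL}.
We call $\pm M/2$ the \emph{extreme} digits.

\begin{lemma}\label{l24}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $\abs{\pi_q(\sigma^nx)}<r(q)$ for all $n\ge1$, then $x\in\uu_q'$.
\item If $x\in\uu_q'$ and $x_1\cdots x_k$ does not consist of $k$ copies of one extreme digit, then $\sigma^kx\in X_q$.
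\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $r(q)+m(q)=1$, \eqref{22} shows that $\pi_q(y)\ne\pi_q(x)$ for every $y\ne x$.

(ii) We may assume that $q<M+1$.
Write $t_n=\pi_q(\sigma^nx)$.
If $x_n<M/2$, then $t_n<r(q)$.
Indeed, otherwise $t_n-1\in[-m(q),m(q)]$ would have an expansion $y$ by Lemma \ref{l23}, and $x_1\cdots x_{n-1}(x_n+1)y$ would have the same value as $x$.
If $x_n=M/2$, then $t_n=qt_{n-1}-M/2\le t_{n-1}$, because $t_{n-1}\le m(q)$.
One of $x_1,\ldots,x_k$ is less than $M/2$, so by induction $t_n<r(q)$ for all $n\ge k$.
The same argument applies to $-x$.
\end{proof}

We end the section with the easy half of Theorem \ref{t12}.

\begin{lemma}\label{l25}
Let $q>1$.
\begin{enumerate}[\upshape (i)]
\item $D(q)\log q\le h(\uu_q')\le H(q)$.
\item For each $n$ we have $B_n(X_p)\subseteq B_n(X_q)$ for all $p$ near $q$.
\item $\limsup_{p\to q}H(p)\le H(q)$.
\end{enumerate}
\end{lemma}

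\begin{proof}
(i) By \eqref{21}, $\uu_q$ is covered by $\abs{B_n(\uu_q')}$ sets of diameter at most $2m(q)q^{-n}$.
This gives the first inequality.
By Lemma \ref{l24} (ii), all but two words of $B_n(\uu_q')$ consist of a possibly empty run of one extreme digit, one further digit, and a prefix of an element of $X_q$.
Hence
\begin{equation*}
\abs{B_n(\uu_q')}\le2+2(M+1)n\abs{B_n(X_q)},
\end{equation*}
which gives the second.

(ii) Otherwise there are $p_j\to q$ and $x^{(j)}\in X_{p_j}$ whose prefixes of length $n$ are not in $B_n(X_q)$.
A limit point $x$ of $(x^{(j)})$ has such a prefix too.
But passing to the limit in $\abs{\pi_{p_j}(\sigma^kx^{(j)})}\le r(p_j)$ for each $k$ shows that $x\in X_q$.

(iii) If $X_q$ is empty, then by (ii) so is $X_p$ for $p$ near $q$.
Otherwise (ii) and \eqref{23} bound the upper limit by $n^{-1}\log\abs{B_n(X_q)}$ for every $n$.
\end{proof}

\section{Proof of Theorem \ref{t12}}\label{s3}

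For $1<\lambda<M+1$ we have $\pi_\lambda(Y_\lambda)=[-1/2,1/2]$ by Lemma \ref{l23}.
We study the condition
\begin{equation}\label{31}
\norm{Y_\lambda}_q<\min\set{r(q),1/2}.
\end{equation}

\begin{lemma}\label{l31}
If $1<\lambda<M+1$ and \eqref{31} holds, then $D(q)\log q\ge\log\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{l24} (i), $Y_\lambda\subseteq\uu_q'$.
If $x,y\in Y_\lambda$ first differ at position $n$, then \eqref{21} and \eqref{22} give
\begin{align*}
\abs{\pi_\lambda(x)-\pi_\lambda(y)}&\le2m(\lambda)\lambda^{1-n},\\
\abs{\pi_q(x)-\pi_q(y)}&\ge(1-2\norm{Y_\lambda}_q)q^{-n}.
\end{align*}
Thus $\pi_q(x)\mapsto\pi_\lambda(x)$ is a well-defined H\"older map, of exponent $s=\log\lambda/\log q$, from a subset of $\uu_q$ onto $[-1/2,1/2]$.
Such a map multiplies Hausdorff dimension by at most $1/s$ (see \cite[Proposition 2.3]{Falconer}), so $D(q)\ge s$.
\end{proof}

The main step is the following.

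\begin{proposition}\label{p32}
Let $q>1$.
Then \eqref{31} holds for all but countably many $\lambda$ with $0<\log\lambda<H(q)$.
\end{proposition}

\begin{proof}
We may assume that $H(q)>0$, so that $X_q$ is not empty.
All $\lambda$ under consideration are less than $M+1$.

First let $q\ge M+1$.
The constant sequence with digit $M/2$ is not in $Y_\lambda$, because $m(\lambda)>1/2$.
Hence $\norm{Y_\lambda}_q<m(q)\le1/2\le r(q)$.

Now let $q<M+1$, and put $a:=\max X_q$.
The function $\lambda\mapsto\pi_\lambda(a)$ is analytic on $(1,\infty)$ and tends to zero at infinity.
After discarding countably many $\lambda$ we may therefore assume that $\pi_\lambda(a)\ne1/2$.

Suppose that $a\le\max Y_\lambda$.
Lemma \ref{l22} \emph{in base $\lambda$} gives $\norm{X_q}_\lambda\le1/2$.
By Lemma \ref{l21} (i), $\norm{X_q}_\lambda=\pi_\lambda(a)$, so in fact $\norm{X_q}_\lambda<1/2$.
Then $H(q)<\log\lambda$ by Lemma \ref{l21} (ii), contrary to our hypothesis.

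Therefore $\max Y_\lambda<a$.
Since $\norm{X_q}_q\le r(q)<1/2$, Lemma \ref{l22} \emph{in base $q$} gives
\begin{equation*}
\norm{Y_\lambda}_q<\norm{X_q}_q\le r(q)<1/2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
The assertion about the limit is \eqref{23}.
Fix $q>1$ with $H(q)>0$, and take $\lambda$ as in Proposition \ref{p32}.
Both sides of \eqref{31} are continuous in $q$, so \eqref{31} holds for every base $p$ in a neighbourhood of $q$.
By Lemma \ref{l31}, $D(p)\log p\ge\log\lambda$ in this neighbourhood.
Since $\log\lambda$ may be taken arbitrarily close to $H(q)$, we obtain
\begin{equation*}
D(q)\log q\ge H(q)\quad\text{and}\quad\liminf_{p\to q}D(p)\log p\ge H(q).
\end{equation*}
Both inequalities are trivial if $H(q)=0$.

The first one and Lemma \ref{l25} (i) show that
\begin{equation}\label{32}
D(q)\log q=h(\uu_q')=H(q)\quad\text{for all }q>1.
\end{equation}
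The second one and Lemma \ref{l25} (iii) then show that $H$, and with it $D$, is continuous.
\end{proof}

\begin{remark}
The equation $\pi_\lambda(a)=1/2$ is the symmetric form of the kneading equation of \cite{BSV,LSZ}.
We did not have to locate its roots, or to follow them as $q$ varies, but only to avoid them.
\end{remark}

\section{Proof of Theorem \ref{t13}}\label{s4}

Let $1<p<q$ and $x\in X_p$.
Since $x_i+M/2\ge0$, we have
\begin{equation*}
\pi_q(x)+m(q)=\sum_{i=1}^\infty\frac{x_i+M/2}{q^i}\le\frac pq\bigl(\pi_p(x)+m(p)\bigr)\le\frac pq.
\end{equation*}
The same holds for $-x$, so that
\begin{equation}\label{41}
\abs{\pi_q(x)}\le r(q)-\frac{q-p}{q}\quad\text{for all }x\in X_p.
\end{equation}
In particular $X_p\subseteq X_q$, and $H$ is non-decreasing.
We show that its growth is confined to $M+1$ and the set
\begin{equation*}
E:=\set{q\in(1,M+1)\ :\ r(q)\in\pi_q(X_q)}.
\end{equation*}
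For each $q\in E$ we fix $x^{(q)}\in X_q$ with $\pi_q(x^{(q)})=r(q)$.

\begin{lemma}\label{l41}\mbox{}
\begin{enumerate}[\upshape (i)]
\item $H$ is constant near every base $q\notin E\cup\set{M+1}$.
\item $E$ has Lebesgue measure zero.
\item $E\cap(1,q')$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $q>M+1$, so let $q<M+1$.
By compactness and symmetry there is an $n$ such that
\begin{equation*}
\abs{\pi_q(x)}+2m(q)q^{-n}<r(q)\quad\text{for all }x\in X_q.
\end{equation*}
Let $p$ be close to $q$.
Then $\abs{\pi_p}<r(p)$ on $X_q$ by continuity, and $\abs{\pi_q}<r(q)$ on $X_p$ by Lemma \ref{l25} (ii) and \eqref{21}.
As both sets are shift invariant, $X_p=X_q$.

(ii) It suffices to show that $E$ is null near each $q_0\in E$.
By Lemma \ref{l21} (ii), $H(q_0)<\log q_0$.
Since $H$ is continuous, there are $1<u<q_0<v$ with $H(v)<\log u$.
If $p<q$ belong to $E\cap[u,v]$ and $x^{(p)}$, $x^{(q)}$ have the same first $n$ digits, then by \eqref{41} and \eqref{21},
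\begin{equation*}
\frac{q-p}{q}\le\pi_q(x^{(q)})-\pi_q(x^{(p)})\le2m(u)u^{-n}.
\end{equation*}
All these sequences lie in $X_v$.
Hence $E\cap[u,v]$ is covered by $\abs{B_n(X_v)}$ intervals of length $2vm(u)u^{-n}$, and their total length tends to zero as $n\to\infty$.

(iii) Let $q\in E\cap(1,q')$ and $x=x^{(q)}$.
In the original digits $x$ is an expansion of $1$, so $x\notin\uu_q'$ by the minimality of $q'$.
By Lemma \ref{l24} (i), $\abs{\pi_q(\sigma^nx)}=r(q)$ for some $n\ge1$.
Since $\pi_q$ is injective on $X_q$ by Lemma \ref{l21} (ii), we get $\sigma^nx=\pm x$, so $x$ is periodic.
There are countably many periodic sequences, and $q\mapsto x^{(q)}$ is injective by \eqref{41}.
\end{proof}

\begin{lemma}\label{l42}
We have $H(q)>0$ if and only if $q>q'$.
\end{lemma}

\begin{proof}
By Lemma \ref{l41} (i) and (iii), $H$ takes only countably many values on $(1,q']$.
Being continuous, it is constant there.
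The constant is zero, because $r(q)<0$ and $X_q=\varnothing$ for $q$ close to $1$.

Let $q>q'$.
By Theorem \ref{t11} and Lemma \ref{l24} (ii), $X_{q'}$ contains a sequence $x$ that is not eventually periodic.
Choose $n$ with $2m(q)q^{-n}\le(q-q')/q$.
By \eqref{41} and \eqref{21}, a sequence belongs to $X_q$ as soon as all its subwords of length $n$ occur in $x$.

Some word $w$ of length $n$ occurs infinitely often in $x$, so a tail of $x$ may be cut into words $w_1w_2w_3\cdots$, each beginning with $w$.
Every infinite concatenation of these words, in any order, belongs to $X_q$: each of its subwords of length $n$ lies within some $w_jw$, and $w_jw$ occurs in $x$.

If $w_1w_j=w_jw_1$ for all $j$, then $z:=w_2w_3\cdots$ would satisfy $w_1z=z$, and $x$ would be eventually periodic.
So for some $j$ the words $w_1w_j$ and $w_jw_1$ are different.
They have the same length $\ell$ and may be concatenated freely in $X_q$, whence $H(q)\ge(\log2)/\ell$.
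\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
Part (i) follows from \eqref{32} and Lemma \ref{l42}.
They also show that
\begin{equation*}
D(q)=H(q)\cdot\frac1{\log\max\set{q,q'}}
\end{equation*}
is a product of two bounded monotone functions on $(1,\infty)$, which proves (ii).
Finally, if $q>q'$ lies outside the null set $E\cup\set{M+1}$, then $H$ is a positive constant near $q$ by Lemmas \ref{l41} and \ref{l42}, and therefore
\begin{equation*}
D'(q)=-\frac{H(q)}{q(\log q)^2}<0.\qedhere
\end{equation*}
\end{proof}

\end{document}
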